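\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OPT}{\operatorname{OPT}}
\title{The exact power of right of way in routing games over time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In a routing game with edge priorities, $k$ selfish players travel from a source to a sink, and right-of-way rules decide who waits at a junction. Equilibria can be worse than the optimum by a factor of order $k$. We determine how much of this loss an operator can remove by choosing the rules. For every network with unit capacities, we compute priority lists under which every equilibrium has optimal makespan, and lists under which every equilibrium has at most $4/3$ times the optimal total costs. The constant $4/3$ is tight, even for the best equilibrium under the best lists, and it is NP-hard to approximate the costs of that equilibrium within a smaller constant. A single global ranking of the edges gives the same guarantees for all equilibria computed by the algorithm of Scheffler, Strehler, and Vargas Koch. Their conjecture on earliest arrival flows turns out to be true for series-parallel networks and false for outerplanar ones.
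\end{abstract}

\section{Motivation}

Selfish route choice wastes time. The classical remedies are tolls and the withholding of capacity. Right of way is a milder instrument: it charges nothing, closes no road, and never leaves a road idle while somebody is waiting for it. Besides, every junction needs such a rule anyway.

Scheffler, Strehler, and Vargas Koch~\cite{SSV} modeled this instrument by \emph{routing games with edge priorities}. For $k$ players, they showed that the Price of Anarchy (PoA) is $\frac{k+1}{2}$ and that the Price of Stability (PoS) can be at least $\frac{k+1}{4}$. These bounds concern given priorities. For an operator who chooses the priorities, they showed that the social optimum is not always attainable, conjectured that it is attainable in two classes of graphs, and asked how good priority lists can be found in general.

\paragraph*{Our Contribution}
We determine the best possible guarantee for all networks with unit capacities, that is, whenever right of way is assigned lane by lane.

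\begin{itemize}
\item We compute, in polynomial time, local priority lists with PoA $1$ for the makespan, and local lists with PoA at most $4/3$ for the total costs. A single global list achieves the same for every equilibrium produced by the algorithm of~\cite{SSV}, and hence for the PoS (Theorem~\ref{thm:main}).
\item For every $\delta>0$ there is a network in which every equilibrium, under every choice of lists, costs at least $4/3-\delta$ times the optimum (Theorem~\ref{thm:tight}).
\item Finding lists together with a cheapest possible equilibrium is NP-hard to approximate within $4/3-\delta$ (Theorem~\ref{thm:hard}). So $4/3$ is also the approximation threshold of this problem.
\end{itemize}

Both assumptions are needed. If the lists must be fixed before $k$ is known, the best guarantee for the PoS is $\Theta(\sqrt\lambda)$, where $\lambda$ is the maximum flow value. If wide edges are not divided into lanes, a loss of $\Omega(\sqrt k)$ can be unavoidable.

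Section~\ref{sec:lit} reviews related work and Section~\ref{sec:model} fixes the model. We construct the lists in Section~\ref{sec:upper} and prove the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:eaf} settles the conjecture of~\cite{SSV}, and Section~\ref{sec:disc} collects open questions.

\section{Pointers to the Literature}\label{sec:lit}

Flows over time go back to Ford and Fulkerson~\cite{FF}, who maximized the number of arrivals before a deadline by repeating a static flow. Gale~\cite{Gale} showed that one flow over time, an \emph{earliest arrival flow} (EAF), is optimal for all deadlines at once.

Atomic routing games over time with various forwarding rules were studied by Hoefer et al.~\cite{HMRT}. Harks et al.~\cite{HPSTV} rank the players instead of the edges and prove that computing an optimal ranking is APX-hard. Cao et al.~\cite{CCCW} use edge priorities to break ties in first-in first-out (FIFO) queues. Our model and the algorithm \textsc{Pathfinder} are from~\cite{SSV}, and we refer to the arXiv version throughout. We know the journal version~\cite{SSVj} only through its abstract. It shows that deciding the existence of equilibria in asymmetric games is NP-hard, and it also addresses the construction of priorities.

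The closest positive result concerns the non-atomic FIFO model of Koch and Skutella~\cite{KS}. There, Bhaskar, Fleischer, and Anshelevich~\cite{BFA} lower all capacities to the values of the static flow underlying a quickest flow. This enforces a PoA of $\frac{e}{e-1}$ for the makespan and $\frac{2e}{e-1}$ for the total delay. Correa, Cristi, and Oosterwijk~\cite{CCO} obtain the makespan bound by lowering only the inflow rate. We take from~\cite{BFA} the idea of steering the players with a static minimum cost flow. Our model differs from theirs, and we withhold no capacity.

Theorem~\ref{thm:hard} parallels Roughgarden's $4/3$ threshold for edge removal in static networks with linear latencies~\cite{Rough}, although the constant arises for a different reason. Grids of crossings are a familiar obstruction for disjoint paths~\cite{GKRSY}. Lemma~\ref{lem:wind} adapts Poincar\'e's observation that all orbits of a monotone circle map wind at the same speed.

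\section{A Model for Designing Edge Priorities}\label{sec:model}

\subsection{Playing field and rules}

A network is a directed multigraph $G=(V,E)$ with a source $s$, a sink $t$, and transit times $\tau:E\to\mathbb N_0$, also called lengths. No edge enters $s$ or leaves $t$, and all nodes are reachable from $s$. As in~\cite{SSV}, every cycle and every $s$-$t$ path has positive length. Except in Proposition~\ref{prop:cap}, capacities are one: at most one player enters an edge per time step.

Each edge $f$ with tail $w\ne s$ has a list $\pi(f)$ that orders the edges entering $w$. Arbitrary lists are called \emph{local}. They are \emph{global} if they are all induced by one order of $E$.

Players $1,\dots,k$ start at $s$ at time $0$, and each chooses an $s$-$t$ walk. A player who enters $e$ at time $\theta$ reaches its head at time $\theta+\tau(e)$. In each time step, the nodes are processed in a topological order of the edges of length zero. If some players at the tail of $f$ want to enter $f$, one of them does so. Precedence is decided by the position of the incoming edge in $\pi(f)$, then by FIFO on that edge, and then by the smaller player number. At $s$, only the player number matters.

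\subsection{Goals of the players and of the operator}

Let $C_i(P)$ be the arrival time of Player $i$ in a profile $P$. The profile is a pure Nash equilibrium (PNE) if no player can arrive earlier by changing only its own walk. A PNE always exists~\cite{SSV}. The operator chooses the lists and cares about the \emph{makespan} $\max_i C_i(P)$ or the \emph{total costs} $C(P)=\sum_iC_i(P)$. Optima are taken over all lists and profiles, and $\OPT$ denotes the optimal total costs. The PoA and the PoS compare the worst and the best PNE with the optimum.

Let $\lambda$ be the maximum number of edge-disjoint $s$-$t$ paths. For $0\le v\le\lambda$, let $c(v)$ be the least total length of $v$ such paths. The successive shortest path algorithm computes all these values and paths in polynomial time, and $c$ is convex. By the theorem of Ford and Fulkerson~\cite{FF}, every profile satisfies
\begin{equation}\label{eq:ff}
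 |\{i: C_i(P)<\theta\}|\le\max_{0\le v\le\lambda}\bigl(v\theta-c(v)\bigr)\qquad(\theta\in\mathbb N_0).
\end{equation}
Hence the $i$-th arrival in any profile occurs no earlier than
\begin{equation}\label{eq:Ai}
 A_i:=\min_{1\le v\le\lambda}\left\lfloor\frac{c(v)+i-1}{v}\right\rfloor .
\end{equation}
The numbers $A_1,A_2,\dots$ are the arrival times of an EAF~\cite{Gale}.

\subsection{Protected paths}

A deviating player may displace others, who may in turn delay it later on. The following paths are immune to this effect. A path $Z=(e_1,\dots,e_r)$ ending in $t$ is \emph{protected} in $P$ if, for each $j<r$, no walk of $P$ enters $e_{j+1}$ from an edge that precedes $e_j$ in $\pi(e_{j+1})$. If each $e_j$ is first in $\pi(e_{j+1})$, then $Z$ is protected in every profile.

\begin{lemma}\label{lem:prot}
Let $Z$ be protected in $P$.
\begin{enumerate}
\item[(a)] Nobody waits when passing from an edge of $Z$ to the next edge of $Z$.
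\item[(b)] If $P$ is a PNE and a player uses an edge $e$ of $Z$, then its walk from $e$ onwards is at most as long as $Z$ from $e$ onwards.
\end{enumerate}
\end{lemma}

\begin{proof}
The edge $e_j$ delivers at most one player per time step, and nobody competes for $e_{j+1}$ from a better edge. So (a) follows by induction over time. For (b), let the player follow $Z$ after $e$. This does not change the time at which it enters $e$, and $Z$ stays protected. By (a), it reaches $t$ without further waiting.
\end{proof}

Part (a) is the operator's tool. Part (b) is the source of our lower bounds.

\section{Computing Good Priority Lists}\label{sec:upper}

Fix edge-disjoint $s$-$t$ paths $Q_1,\dots,Q_v$ of total length $L$, and let $H$ be the set of their edges. We want lists that enforce
\begin{equation}\label{eq:goal}
 C_i(P)\le\left\lfloor\frac{L+i-1}{v}\right\rfloor\qquad\text{for all players }i.
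\end{equation}

\subsection{Local lists}

\begin{proposition}\label{prop:local}
Suppose that $e$ is first in $\pi(f)$ whenever $f$ follows $e$ on one of the paths $Q_j$. Then every PNE satisfies~\eqref{eq:goal}.
\end{proposition}

\begin{proof}
Let $n_j$ of the players $1,\dots,i-1$ start on the first edge of $Q_j$. If Player $i$ switches to $Q_j$, it leaves $s$ at time $n_j$ and, by Lemma~\ref{lem:prot}(a), arrives at time $n_j+\tau(Q_j)$. These $v$ integers sum to at most $L+i-1$.
\end{proof}

\subsection{Global lists}

A global list cannot protect two paths through the same node in every profile. Nevertheless, it suffices to put $H$ first, in any order.

We recall \textsc{Pathfinder}~\cite{SSV} for unit capacities. It assigns walks to the players in the order $1,\dots,k$. Let $\ell(e)$ be the last time at which an already assigned player enters $e$, or $-1$ if there is none. A Dijkstra search computes labels with $d(s)=0$ and
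\[
 \sigma(e)=\max\{d(\operatorname{tail}(e)),\,\ell(e)+1\},\qquad
 \varepsilon(e)=\sigma(e)+\tau(e),\qquad
 d(w)=\min_{e\in\delta^-(w)}\varepsilon(e).
\]
The next walk is built backwards. Its last edge is any $e\in\delta^-(t)$ with $\varepsilon(e)=d(t)$. The predecessor of an edge $f$ is the first edge $e$ in $\pi(f)$ that is \emph{available}, meaning $\varepsilon(e)\le\sigma(f)$. The player enters each edge $e$ of the walk at time $\sigma(e)$. Labels never decrease during the algorithm.

\begin{theorem}[\cite{SSV}]\label{thm:pf}
For every choice of the last edges, \textsc{Pathfinder} returns a PNE in time polynomial in $k$ and the size of the network. No walk repeats an edge, and each player arrives at the time $d(t)$ of its iteration.
\end{theorem}

We call these profiles \emph{Pathfinder equilibria}. They are mistrustful equilibria in the sense of~\cite{SSV}. Under global lists, the labels obey the following invariant.

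\begin{lemma}\label{lem:rank}
Let the lists be global, let $w\ne s,t$, and let $e_1,e_2,\dots$ be the edges entering $w$ in order of priority. At the start of every iteration, the set
\[
 F_j=\{f\in\delta^+(w):\sigma(f)>\varepsilon(e_j)\}
\]
has at most $j-1$ elements.
\end{lemma}

\begin{proof}
Initially $\sigma(f)=d(w)\le\varepsilon(e_j)$, so $F_j$ is empty. Consider one iteration, mark the new values by primes, and suppose that $f\in F_j'\setminus F_j$. Since $d'(w)\le\varepsilon'(e_j)$, the increase of $\sigma(f)$ is not caused by $d(w)$. So the new player uses $f$, and
\[
 \sigma(f)\le\varepsilon(e_j)\le\varepsilon'(e_j)<\sigma'(f)=\sigma(f)+1 .
\]
Thus $\sigma(f)=\varepsilon(e_j)=\varepsilon'(e_j)$. As cycles have positive length, the player leaves $w$ at most once at this time. Hence $f$ is the only element of $F_j'\setminus F_j$.

The edge $e_j$ was available as a predecessor of $f$. It was not used, because its label did not change. So the predecessor of $f$ is some $e_h$ with $h<j$ and $\varepsilon(e_h)\le\varepsilon(e_j)$. Then $F_j\subseteq F_h$, and $|F_j'|\le|F_h|+1\le h\le j-1$.
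\end{proof}

\begin{theorem}\label{thm:global}
If a global order ranks the edges of $H$ before all other edges, then every Pathfinder equilibrium satisfies~\eqref{eq:goal}.
\end{theorem}

\begin{proof}
Consider the labels at the start of iteration $i$ and a node $w\ne s,t$. The edges of $H$ entering $w$ are $e_1,\dots,e_r$ for some $r$, and exactly $r$ edges of $H$ leave $w$. For $j=r,r-1,\dots,1$, assign to $e_j$ one of these outgoing edges that is still unassigned and not in $F_j$. This is possible, since $j$ of them are unassigned and $|F_j|\le j-1$. It follows that
\[
 \sum_{f\in H\cap\delta^+(w)}\sigma(f)\le\sum_{e\in H\cap\delta^-(w)}\varepsilon(e).
\]
Summing over all such $w$ and using $\varepsilon-\sigma=\tau$, we obtain
\[
 v\,d(t)\le\sum_{e\in H\cap\delta^-(t)}\varepsilon(e)\le L+\sum_{f\in H\cap\delta^+(s)}\sigma(f)\le L+i-1 .
\]
The last step holds because $\sigma(f)$ counts the previous users of $f$ when $f$ leaves $s$.
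\end{proof}

\subsection{Bounding the PoS and the PoA}

It remains to choose $v$. For the makespan we optimize for the last player, and for the total costs we optimize for the median player.

\begin{theorem}\label{thm:main}
Given a network with unit capacities and $k$, one can compute in polynomial time
\begin{enumerate}
\item[(a)] local lists under which every PNE has optimal makespan, and
\item[(b)] local lists under which every PNE $P$ satisfies $C(P)\le\frac43\OPT$.
\end{enumerate}
The same holds with global lists for every Pathfinder equilibrium.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:local} and Theorem~\ref{thm:global}, we can enforce~\eqref{eq:goal} with $L=c(v)$ for any $v$. For (a), take the $v$ that attains $A_k$ in~\eqref{eq:Ai}.

For (b), let $\mu=\min\{k,\lambda\}$ and define, for real $x,\theta\ge0$,
\[
 T(x)=\min_{1\le v\le\mu}\frac{c(v)+x}{v},\qquad
 \beta(\theta)=\max_{0\le v\le\mu}\bigl(v\theta-c(v)\bigr).
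\]
Take the $v$ that attains $T^*:=T(k/2)$. The function $\lfloor x/v\rfloor-x/v+\frac12$ has an antiderivative with values in $[0,v/8]$. Since $v\le k$, inequality~\eqref{eq:goal} gives
\begin{equation}\label{eq:up}
 C(P)\le\int_{c(v)}^{c(v)+k}\left\lfloor\frac xv\right\rfloor dx
 \le kT^*-\frac k2+\frac v8\le k\Bigl(T^*-\frac38\Bigr).
\end{equation}

We now bound $\OPT$. In any profile, at most $\beta(\theta)$ players arrive before an integer time $\theta$. This is~\eqref{eq:ff}, unless the smallest maximizer there exceeds $k$. In that case the concave integer sequence $j\theta-c(j)$ increases strictly up to $j=k$, so $\beta(\theta)\ge k$.

Put $g=\max\{k-\beta,0\}$. Then $\OPT\ge\sum_{\theta\ge1}g(\theta)$. The breakpoints of $\beta$ are integers of the form $c(j+1)-c(j)$, so $g$ is convex between consecutive integers. Moreover, $g(0)=k$, and for $x>0$ we have $\beta(\theta)<x$ exactly if $\theta<T(x)$. The trapezoidal rule therefore yields
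\[
 \OPT\ge\int_0^\infty g(\theta)\,d\theta-\frac k2=\int_0^kT(x)\,dx-\frac k2 .
\]
The function $T$ is concave and increasing, with $T(0)\ge1$. Hence
\[
 \OPT\ge\frac k2\cdot\frac{1+T^*}2+\frac k2\,T^*-\frac k2=\frac{3k}4\Bigl(T^*-\frac13\Bigr).
\]
Together with~\eqref{eq:up}, this proves (b).
\end{proof}

\section{Limits of Priority Lists}\label{sec:lower}

Our lists are built on one static flow. An EAF can do better by sending early players along a few short paths and late players along many long ones. We construct a network in which no equilibrium can combine the two.

\subsection{Tightness of the bound}

Let $N\ge2$ and $S\ge N$ be integers, and put $a=NS$ and $b=k=2aN$. The network $G(N,S)$ consists of \emph{bands} $0,\dots,N-1$; see Figure~\ref{fig:bands}. A band is a grid of \emph{crossings} $(r,j)$, with rows $r=1,\dots,a$ from top to bottom and columns $j=1,\dots,b$ from left to right. Each crossing is an edge of length $0$. Edges into a crossing end at its tail, and edges out of it start at its head. The remaining edges are as follows.

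\begin{itemize}
\item Within a band, edges of length $0$ lead from $(r,j)$ to $(r,j+1)$ and to $(r+1,j)$.
\item Edges of length $0$ lead from $s$ to each crossing $(1,j)$ of band $0$.
\item A \emph{link} of length $0$ leads from each crossing $(r,b)$ to $(r,1)$ in the next band.
\item A \emph{slow edge} of length $1$ leads from each crossing $(a,j)$ to $(1,j)$ in the next band.
\item The links and slow edges of the last band lead to $t$ instead, with lengths $3$ and $4$.
\item Each band has an \emph{exit} of length $2$ from its corner $(a,b)$ to $t$.
\end{itemize}

A player is \emph{regular} if its last edge is a link or a slow edge. A regular player who uses $q$ links has a path of length $N-q+3$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=0.85,font=\footnotesize]
\foreach \B in {0,1}{
 \foreach \R in {1,2}{\foreach \J in {1,...,5}{
  \node[draw,circle,inner sep=2pt] (n-\B-\R-\J) at (\J,-2.2*\B-0.8*\R) {};}}
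 \foreach \J in {1,...,5}{\draw[->] (n-\B-1-\J)--(n-\B-2-\J);}
 \foreach \R in {1,2}{\foreach \J/\K in {1/2,2/3,3/4,4/5}{
  \draw[->] (n-\B-\R-\J)--(n-\B-\R-\K);}}
 \draw[->,red,thick] (n-\B-2-5)--++(0.9,-0.6) node[right]{exit};
 \foreach \R in {1,2}{\draw[->] (n-\B-\R-5)--++(0.9,0);}}
\foreach \J in {1,...,5}{
 \draw[<-] (n-0-1-\J)--++(0,0.6);
 \draw[->,dashed] (n-0-2-\J)--(n-1-1-\J);
 \draw[->,dashed] (n-1-2-\J)--++(0,-0.8);}
\foreach \R in {1,2}{
 \node[right] at (5.9,-0.8*\R) {link \R};
 \draw[<-] (n-1-\R-1)--++(-0.9,0) node[left]{link \R};}
\node at (3,0.1) {from $s$};
\end{tikzpicture}
\caption{Sketch of the first two bands. Circles are crossings, and slow edges are dashed.}\label{fig:bands}
\end{figure}

\begin{lemma}\label{lem:opt}
In $G(N,S)$ we have $\OPT\le k(3N+11)/4$.
\end{lemma}

\begin{proof}
For $0\le\theta<N$ and $1\le r\le a$, the route $R(\theta,r)$ goes down column $b+1-\theta a-r$ to row $r$ of band $\theta$. From there it follows row $r$ and its links to $t$. Without waiting, it traverses band $i$ at time $\min\{i,\theta\}$ and arrives at time $\theta+3$. Send one player along each of these $aN$ routes. Send the other players straight down the columns $1,\dots,aN$, one per column.

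There are no conflicts. At a time $\theta<i$, band $i$ carries only the routes $R(\theta,\cdot)$, each in its own row. At time $i$, the routes $R(i,\cdot)$ form nested L-shapes in band $i$, and everybody else in that band moves down a column to their left. The total costs are $a\sum_{\theta<N}(\theta+3)+aN(N+3)=k(3N+11)/4$.
\end{proof}

The exits carry little traffic, but their presence constrains everybody else. Fix any lists. Starting with the exit of band $i$, repeatedly prepend the first edge in the list of the current edge. As the network is acyclic, this produces a protected $s$-$t$ path $Z_i$ through the corner of band $i$.

\begin{lemma}\label{lem:wind}
In a PNE, for every $i$, the numbers of links that two regular players use to leave the first $i$ bands differ by at most one.
\end{lemma}

\begin{proof}
We unroll the network into $\mathbb Z^2$. If a path from $s$ reaches crossing $(r,j)$ after $p$ slow edges and $q$ links, draw it at the point $(x,y)=(pa+r,\,qb+j)$. We say that this point lies in \emph{block} $(p,q)$, which is a copy of band $p+q$. Every step increases $x$ or $y$ by one, and we draw a final link or slow edge as such a step too. Shifting a drawing by a multiple of $(-a,b)$ preserves the crossings that it represents.

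Extend each shifted drawing backwards from its first point by a ray with constant $y$. The rays lie in blocks with $p+q<0$, so disjoint drawings stay disjoint. On successive lines $x+y=n$, the difference of the $y$-coordinates of two drawings changes by at most one. Hence disjoint drawings have the same left-to-right order on all such lines that both meet.

Suppose that the claim fails for the first time when band $i$ is left. Then there are regular paths $W$ and $W'$ such that $W$ enters band $i$ with one link more than $W'$, $W$ leaves it by a link, and $W'$ leaves it by a slow edge. Shift $W'$ by $(-a,b)$. Now both traverse band $i$ in the same block, and $W'$ starts to the right of $W$. Shift $Z_i$ so that its drawing ends at the corner $(X,Y)$ of this block.

Neither drawing meets that of $Z_i$. Otherwise, the path and $Z_i$ would share a crossing and use equally many slow edges between this crossing and band $i$. Afterwards, $Z_i$ has length $2$ and the regular path has length at least $3$, contrary to Lemma~\ref{lem:prot}(b).

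In particular, both avoid the corner. So $W$ reaches a point $(x,Y+1)$ with $x<X$, and $W'$ reaches a point $(X+1,y)$ with $y<Y$. Both points lie on lines met by $Z_i$, the first to its right and the second to its left. Hence $W$ starts to the right of $Z_i$ and $W'$ starts to its left, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cost}
Under any lists, every PNE $P$ in $G(N,S)$ satisfies $C(P)\ge k(N-1)$.
\end{lemma}

\begin{proof}
Let $z$ players be irregular and put $k'=k-z$. By Lemma~\ref{lem:wind}, there are integers $0\le q_i\le i$ such that every regular player uses $q_i$ or $q_i+1$ links to leave the first $i$ bands. Put $m=q_N$.

Let the $x$-th regular arrival occur at time $\theta$, so that $\theta>N-m$. Consider a regular player who arrives by time $\theta$ and leaves band $i$ by a link. It uses at least $i-q_i-1$ slow edges before this link, and at least $(N-i)-(m+1-q_i)$ after it. So it enters the link at a time in
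\[
 [\,i-q_i-1,\ \theta-N+m+i-q_i-2\,].
\]
This interval contains $\theta-N+m$ integers. There are $aN$ links, and each regular player uses at least $m$ of them. Therefore $mx\le aN(\theta-N+m)$, that is, $\theta\ge N-m+2mx/k$. Summing over $x$, the regular players have costs at least
\[
 k'(N-m)+\frac{mk'^2}{k}=k'N-\frac{mk'z}{k}\ge kN-2Nz .
\]
At most $S$ irregular players arrive per time step, so their costs are at least $z^2/(2S)$. Finally, $z^2/(2S)-2Nz\ge-2N^2S=-k$.
\end{proof}

Taking $S=N$ and letting $N$ grow, Lemmas~\ref{lem:opt} and~\ref{lem:cost} give the following.

\begin{theorem}\label{thm:tight}
For every $\delta>0$, there are an acyclic network with unit capacities and a number of players such that the PoS is at least $4/3-\delta$ under all local and all global lists.
\end{theorem}

\subsection{Hardness of approximation}

Let $C^*$ be the least total costs of a PNE over all choices of lists. For $k$ in unary, Theorems~\ref{thm:pf} and~\ref{thm:main} compute lists and a PNE with costs at most $\frac43C^*$ in polynomial time.

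\begin{theorem}\label{thm:hard}
For every $\delta>0$, it is NP-hard to approximate $C^*$ within a factor $4/3-\delta$. This holds for local and for global lists, in acyclic networks with unit capacities, and with $k$ in unary.
\end{theorem}

\begin{proof}
It is NP-complete to decide whether a bipartite graph $B$ has a maximal matching with at most $\kappa$ edges~\cite{YG}. Let $X$ and $Y$ be the sides of $B$. We may assume that $\kappa\le|X|$ and that no vertex is isolated. Fix $N$ with $4(N-1)/(3N+11)>4/3-\delta$, and take $G(N,S)$ with $S=N(\kappa+2)$.

We attach to each exit its own gadget, which can jam the exit if the matching exists. Subdivide the exit by a node $z$, where $(z,t)$ keeps length $2$. Add a node $h$ with $\kappa+1$ parallel edges from $s$, and a \emph{key edge} $(h,z)$. Add a copy of $B$ directed from $X$ to $Y$, edges $(h,x)$ for $x\in X$, and edges $(y,t)$ for $y\in Y$. The edges $(y,t)$ have length $1$, and all other new edges have length $0$.

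\medskip\noindent\emph{Case 1: every maximal matching has more than $\kappa$ edges.}
Consider any lists, any PNE, and one gadget. We show by induction on $\theta$ that every player who reaches $h$ at time $\theta$ arrives at time $\theta+1$. By induction, nobody is left in the gadget from earlier steps.

Pick such a player and run step $\theta$ as if it stayed at $h$. Let $X'$ and $Y'$ be the vertices of $B$ reached by the at most $\kappa$ others. Then $|X'|\le\kappa$, and their moves contain a matching of $Y'$ into $X'$. Suppose that every edge of $B$ meets $X'\cup Y'$, and extend this matching to a maximal one. Every added edge avoids $Y'$ and thus meets $X'$. So the result has at most $\kappa$ edges, a contradiction. Hence some edge $xy$ avoids $X'\cup Y'$. Nobody competes for the path $(h,x,y,t)$, and the player can arrive at time $\theta+1$. This completes the induction.

Consequently, nobody uses a key edge. So the paths $Z_i$, defined without the gadgets, are still protected. Moreover, at most $N+N(\kappa+1)=S$ irregular players arrive per time step. The proofs of Lemmas~\ref{lem:wind} and~\ref{lem:cost} apply unchanged and give $C^*\ge k(N-1)$.

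\medskip\noindent\emph{Case 2: there is a maximal matching $M$ with $|M|\le\kappa$.}
Use a global order that starts with the edges of the $b$ straight column paths, followed by the key edges and the copies of $M$. By Theorem~\ref{thm:global}, everybody arrives by time $N+3$ in every Pathfinder equilibrium.

We claim that \textsc{Pathfinder} can begin with the following rounds $\eta=1,\dots,N+2$. Round $\eta$ assigns, in this order,
\begin{enumerate}
\item the routes $R(\eta-3,1),\dots,R(\eta-3,a)$, if $\eta\ge3$;
\item one player on each key edge at time $\eta-2$, if $\eta\ge2$;
\item one player on each edge of each copy of $M$ at time $\eta-1$.
\end{enumerate}
The players passing $h$ at a given time take the parallel edges from $s$ in order of priority. Nobody waits after leaving $s$, and all players of round $\eta$ arrive at time $\eta$. The rounds use at most $aN+N(\kappa+1)(N+2)\le k$ players. Assuming that the run has been as claimed so far, we check three facts about the next route.

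First, $d(t)\ge\eta$. Indeed, the earlier rounds used every crossing of the last band at time $\eta-4$ and every edge $(z,t)$ at time $\eta-3$. At time $\eta-2$, they used $(h,x)$ and $(y,t)$ for all matched vertices $x$ and $y$, and these cover the edges of $B$. Where one of these times is negative, the transit times alone give the bound.

Second, each edge $e$ of the route has $\sigma(e)$ equal to its scheduled time. It is not larger, because no edge of the route has been entered at or after its scheduled time. It is not smaller, because either this time is $0$, or $e$ or the crossing immediately before it was used one step earlier.

Third, the route follows the predecessor rule. This is immediate in the gadgets and at crossings entered from above. Suppose that $R(\theta,r)$ enters a crossing of band $i\ge\theta$ from the left. This happens at time $\theta$, and we show that the edge from above is unavailable. If $r>1$, then $R(\theta,r-1)$ used the crossing above at time $\theta$. If $r=1$, then $i\ge1$ and the edge from above is slow, so it is unavailable for $\theta=0$. For $\theta\ge1$, the route $R(\theta-1,a)$ used the crossing above at time $\theta-1$, so the slow edge has $\varepsilon\ge\theta+1$.

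This proves the claim. The resulting PNE contains all routes $R(\theta,r)$ with the arrival times of Lemma~\ref{lem:opt}, and everybody else arrives by time $N+3$. Hence $C^*\le k(3N+11)/4$. The ratio between the bounds of the two cases exceeds $4/3-\delta$.
\end{proof}

\subsection{Unknown demand and wide edges}

The lists of Theorem~\ref{thm:main} depend on $k$, and this cannot be avoided.

\begin{theorem}
Every network with unit capacities has a global list whose PoS is at most $2\lceil\sqrt\lambda\rceil$ for all $k$. Conversely, there are networks with arbitrarily large $\lambda$ in which every choice of local lists has a PoS of at least $\sqrt\lambda/7$ for some $k$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:global} with $v=\lceil\sqrt\lambda\rceil$ and $L=c(v)$. An iteration of \textsc{Pathfinder} raises each label by at most one, so we also have $C_i\le c(1)+i-1$. Let $v'$ attain $A_i$ in~\eqref{eq:Ai}. If $v'\ge v$, use~\eqref{eq:goal}, $c(v)/v\le c(v')/v'$, and $v'\le v^2$. Otherwise, use the second bound. In both cases,
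\[
 C_i\le v\cdot\frac{c(v')+i-1}{v'}\le v(A_i+1)\le2vA_i .
\]

For the converse, take one band with $a\ge2$ rows and $a^2$ columns. Join $s$ to the left end of each row with length $0$ and to the top of each column with length $a$. Join the right end of each row to $t$ with length $2$, and the bottom of each column with length $a$. Add an exit of length $1$ at the corner. Then $a^2\le\lambda\le a^2+a$. For any lists, trace a protected path $Z$ back from the exit to $s$. By Lemma~\ref{lem:prot}(b), in a PNE everybody who shares a crossing with $Z$ takes the exit.

If $Z$ enters the band from the top, it meets every left-to-right path. So every player takes the exit or arrives no earlier than time $a$. For $k=a$, this gives $C(P)\ge a^2/2$, whereas $\OPT\le2a$.

If $Z$ enters from the left, it meets every top-to-bottom path. So every player uses the exit or one of the $2a$ edges at the ends of the rows. For $k=4a^3$, this gives $C(P)\ge k^2/(4a+2)\ge\frac45a^2k$. Spreading the players evenly over the columns shows $\OPT\le4ak$.

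In both cases the ratio is at least $a/5\ge\sqrt\lambda/7$.
\end{proof}

An edge of larger capacity can be divided into parallel lanes of capacity one. This leaves the bound~\eqref{eq:ff} unchanged, so Theorem~\ref{thm:main} then holds relative to the optimum of the original network. Without lanes, there is no constant guarantee.

\begin{proposition}\label{prop:cap}
For every $U\ge2$ there is a network with capacities at most $2U$ in which, for $k=U^2$, the PoS is at least $\sqrt k/8$ under all lists.
\end{proposition}

\begin{proof}
For $1\le i,j\le U$, take an edge $(s,y_{ij})$ of capacity $1$. Add edges $(y_{ij},x_i)$, $(x_i,p_i)$, $(p_i,t)$ and, for $i<U$, $(p_i,y_{i+1,j})$, all of capacity $U+i$. The edge $(p_U,t)$ has length $1$, the other edges into $t$ have length $2$, and all remaining edges have length $0$. Sending one player along each path $(s,y_{ij},x_i,p_i,t)$ gives $\OPT\le2k$.

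Nobody ever waits at $y_{ij}$ or $p_i$, since at most $U+i$ players arrive there per step. Nobody waits at $x_i$ after using the first edge of the list there. So from any $p_i$, a player can reach $t$ in one time unit. In a PNE, everybody therefore uses $(p_U,t)$, and $C(P)\ge k^2/(4U)$.
\end{proof}

\section{Connection to Earliest Arrival Flows}\label{sec:eaf}

Scheffler, Strehler, and Vargas Koch~\cite[Section~6]{SSV} derive a global list from the successive shortest path algorithm. They conjecture that, in series-parallel and in outerplanar networks with unit capacities, \textsc{Pathfinder} can then compute an EAF for every $k$.

In a series-parallel network, repeatedly removing a shortest path yields paths $Q_1,\dots,Q_\lambda$ whose first $v$ members have total length $c(v)$, for each $v$~\cite{BBT,RSS}. Their list ranks the edges at every inner node in the order of these paths.

\begin{corollary}
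With this list, every Pathfinder equilibrium in a series-parallel network with unit capacities is an EAF.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:global} applies to all $v$ simultaneously, so $C_i\le A_i$ for all $i$.
\end{proof}

The other half of the conjecture fails, even with local lists.

\begin{proposition}
There is an outerplanar network with unit capacities in which, for nine players, no PNE under any lists is an EAF.
\end{proposition}

\begin{proof}
Take three edges $(s,x)$ of lengths $0,0,1$, two edges $(x,y)$ of length $0$, and two edges $(y,t)$ of length $3$. Add $(y,z)$ of length $0$, and $(x,z)$ and $(z,t)$ of length $1$. Up to parallel edges, this is a four-cycle with a chord and a pendant edge. We have $c(1)=1$, $c(2)=4$, and $c(3)=9$, so an EAF has arrival times $1,2,3,3,4,4,5,5,5$. Suppose that a PNE has these arrival times.

Assume that $(y,z)$ is first in the list of $(z,t)$, and let $e$ be first in the list of $(y,z)$. By Lemma~\ref{lem:prot}(b), no user of $e$ takes an edge $(y,t)$. So all users of these two edges come through the other edge $(x,y)$, and at most three of them arrive by time $5$. At most five players arrive by then via $(z,t)$. This gives eight arrivals instead of nine.

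So $(x,z)$ is first in the list of $(z,t)$. One of the two players arriving at time $3$ uses an edge $(y,t)$ and is at $x$ at time $0$. The only other player at $x$ at that time is the one arriving at time $1$, who does not use $(x,z)$. Hence the former player can switch to $(x,z)$ and arrive at time $2$, a contradiction.
\end{proof}

\section{Discussion}\label{sec:disc}

With one source, one sink, known demand, and separate lanes, fixed right-of-way rules remove the entire loss in makespan. For the total costs they leave a worst-case factor of exactly $4/3$.

Two questions remain in this setting. For global lists, our upper bound covers all Pathfinder equilibria, and we do not know whether it extends to all PNEs. Also, Theorem~\ref{thm:hard} concerns the best equilibrium. Theorem~\ref{thm:main} gives a $4/3$-approximation for the local lists that minimize the worst equilibrium as well, but we have no matching hardness result for that objective.

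Beyond fixed rules, traffic signals change priorities over time. How quickly does the factor $4/3$ approach one when the lists may be changed a limited number of times?

\end{document}
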